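\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\bdot}{{\textstyle\cdot}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\A}{\underline{\mathbb{A}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cl}[1]{\overline{\{#1\}}}
\newcommand{\bd}{\bar{\delta}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
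\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}

\begin{document}

\title{The Action of Adeles on Cousin Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a noetherian scheme and $\A^{\bdot}_X$ its differential graded algebra of Beilinson adeles. For $X$ of finite type over a perfect field, Yekutieli made the residue complex into a right DG $\A^{\bdot}_X$-module, and he asked whether all quasi-coherent Cousin complexes have such a structure. We prove that they do, on any noetherian scheme. More generally, the adeles act on every complex whose terms are direct sums of quasi-coherent skyscraper sheaves, and the decomposition determines the action.

We then compute the image and the kernel of the action. Let $\cJ^{\bdot}$ be the DG ideal generated by the adeles on nonsaturated chains. For two Cousin complexes with bounded coherent cohomology, the whole Hom complex is the tensor product of the sheaf of chain maps with $\A^{\bdot}_X/\cJ^{\bdot}$. In particular every graded endomorphism of a residual complex is given by an adele, and $\cJ^{\bdot}$ is the full ideal of relations. Finally we find the common annihilator of all Cousin complexes, and show that on some schemes it is larger than $\cJ^{\bdot}$.
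\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a noetherian scheme. Two kinds of flasque complexes are built out of its points. A {\em Cousin complex} is a direct sum with one summand for each point; the basic example is the residue complex $\cK^{\bdot}_X$ of Grothendieck duality \cite{RD}. The complex of reduced {\em Beilinson adeles} \cite{Be} is a restricted product with one factor for each chain of distinct points. With coefficients in $\cO_X$ it is a sheaf of differential graded (DG) algebras, which we denote by $\A^{\bdot}_X$.

Yekutieli \cite[Theorem 0.1]{Ye2} proved that $\cK^{\bdot}_X$ is a right DG $\A^{\bdot}_X$-module when $X$ is of finite type over a perfect field. His product is defined by higher dimensional residues, and it depends on an explicit construction of $\cK^{\bdot}_X$ over such a field. At the end of \cite[Section 1]{Ye2} he asked whether the adeles act on every quasi-coherent Cousin complex, for $X$ finite dimensional with a dimension function. We answer this question, and then determine which operators the adeles produce and which adeles act as zero.

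Some terminology is needed. Let $V$ be an $\m_x$-torsion $\cO_{X,x}$-module, meaning that each element is killed by a power of the maximal ideal. The constant sheaf $V$ on $\cl{x}$, extended by zero, is quasi-coherent, and we call it a {\em skyscraper at $x$}. A {\em decomposition} of a complex $(\cL,\delta)$ expresses each term as a direct sum $\cL^i=\bigoplus_{x\in X}\cL^i(x)$, with $\cL^i(x)$ a skyscraper at $x$. No condition is put on $\delta$.

An {\em action} on $\cL$ is a structure of right DG $\A^{\bdot}_X$-module extending the $\cO_X$-module structure. For a subset $Y\subset X$ let $e_Y\in\Gamma(X,\A^0_X)=\prod_x\widehat{\cO}_{X,x}$ be its characteristic function, and write $e_x:=e_{\{x\}}$. An action is {\em discrete} if each local section $\phi$ satisfies $\phi\cdot e_Y=\phi$ for some finite $Y$.

\begin{thm}\label{thmA}
Let $X$ be a noetherian scheme and $\cL$ a complex of quasi-coherent $\cO_X$-modules.
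\begin{enumerate}
\rmitem{1} Given a decomposition of $\cL$, there is a unique action in which every $e_x$ acts as the projection onto $\cL(x)$.
\rmitem{2} The actions so obtained are precisely the discrete ones.
\rmitem{3} A chain map between decomposed complexes is $\A^{\bdot}_X$-linear if and only if it respects the decompositions.
\end{enumerate}
\end{thm}

Here $X$ need not be catenary or finite dimensional, and $\cL$ need not be bounded. For instance the adeles act on every complex of quasi-coherent injectives.

For the rest of the introduction suppose $X$ has a {\em dimension function} $d:X\to\mathbb{Z}$, so that $d(x)=d(y)+1$ whenever $y$ is an immediate specialization of $x$. By a Cousin complex we always mean a quasi-coherent one, that is, a complex with a decomposition $\cL^{-m}=\bigoplus_{d(x)=m}\cL(x)$. Yekutieli's question has the following answer.

\begin{cor}\label{corA}
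Every Cousin complex has a unique discrete action, and all chain maps between Cousin complexes are linear for these actions. A Cousin complex with coherent cohomology has no other action, discrete or not.
\end{cor}

So the action of \cite{Ye2} is the only possible one on $\cK^{\bdot}_X$. Theorem \ref{thmA} and its corollary are proved in Section 1.

Section 2 deals with the image and the kernel. Let $\cN^{\bdot}\subset\A^{\bdot}_X$ consist of the adeles supported on nonsaturated chains, and define
\[ \cJ^{\bdot}:=\cN^{\bdot}+\partial\,\cN^{\bdot} . \]
This DG ideal annihilates every Cousin complex (Lemma \ref{lemJ}). To see what that means, take an adele $a$ supported on a chain that lacks exactly one point to be saturated. The identity $\phi\cdot\partial(a)=0$ says that a sum of residues, taken over all ways of filling the gap, is zero. For $\cK^{\bdot}_X$ this is a form of the Parshin--Lomadze reciprocity law.

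Denote by $\cZ(\cL,\cM)$ the sheaf of chain maps $\cL\to\cM$. The second main result says that all graded homomorphisms are obtained from these by means of adeles.

\begin{thm}\label{thmB}
Let $X$ be a noetherian scheme with a dimension function, and let $\cL,\cM$ be Cousin complexes with bounded coherent cohomology. The formula
$(f\otimes a)(\phi):=(-1)^{\deg\phi\,\deg a}f(\phi)\cdot a$
defines an isomorphism of complexes
\[ \cZ(\cL,\cM)\otimes_{\cO_X}\bigl(\A^{\bdot}_X/\cJ^{\bdot}\bigr)
\ \xrightarrow{\ \simeq\ }\ \sHom^{\bdot}_{\cO_X}(\cL,\cM). \]
\end{thm}

Note that the theorem identifies the individual terms of the two complexes, and not only their cohomology.

\begin{cor}\label{corB}
Let $\cL$ be a Cousin complex with bounded coherent cohomology, and let $\mathcal{I}\subset\cO_X$ be its annihilator. The map $\A^{\bdot}_X\to\sHom^{\bdot}_{\cO_X}(\cL,\cL)$ has kernel $\cJ^{\bdot}+\mathcal{I}\A^{\bdot}_X$. It is surjective if and only if $\cO_X\to\cZ(\cL,\cL)$ is.

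In particular, if $\cL$ is a residual complex, or the Cousin resolution of $\cO_X$ on a Cohen--Macaulay scheme, there is an exact sequence
\[ 0\to\cJ^{\bdot}\to\A^{\bdot}_X\to\sHom^{\bdot}_{\cO_X}(\cL,\cL)\to0 . \]
\end{cor}

By a residual complex we mean the Cousin complex of a dualizing complex. For a nonsingular curve $\cJ^{\bdot}=0$, and the resulting isomorphism is an example in \cite[Section 1]{Ye2}.

In Section 3 we find the relations that hold in all Cousin complexes, with no coherence assumption.

\begin{thm}\label{thmC}
Let $X$ be a noetherian scheme with a dimension function. An adele $a\in\Gamma(X,\A^q_X)$ annihilates every Cousin complex on $X$ if and only if $e_x\,a\,e_y\in\Gamma(X,\cJ^q)$ for all $x,y\in X$.
\end{thm}

When $X$ has a dualizing complex or is Cohen--Macaulay, Corollary \ref{corB} shows that such an adele lies in $\cJ^{\bdot}$ itself. In general this is false, already in dimension $2$ (Example \ref{exaH}).

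\medskip\noindent
{\em Related work.}
The closest construction after \cite{Ye2} that we know of is Gorchinskiy's \cite{Go}. He defines uncompleted adeles for abelian sheaves, and relates them to the Cousin complex of a sheaf by iterating its boundary maps. In particular he makes the Gersten complex a right DG module over the $K$-theoretic adeles. Our action also iterates boundary maps. We organize the iteration by the formula of the homological perturbation lemma \cite{Gu}, and the contraction to which we apply it comes from an isomorphism in the proof of the Approximation Lemma of \cite{Ye2}.

Hrbek, Nakamura and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{HNS} study the direct sum of the shifted local cohomology complexes of a ring. They prove that it is tilting when there is a dualizing complex, and that its endomorphism ring is flat for finite dimensional Cohen--Macaulay rings. They also compute this ring in dimension $1$. Lemma \ref{lemflat} is an adelic counterpart of their vanishing and flatness results. Our use of torsion and complete modules follows the theory of support and cosupport; see Nakamura and Yoshino \cite{NY}, where complexes of adelic type also appear.

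\section{Construction of the Action}

We first fix notation for adeles on a noetherian scheme $X$. The facts recalled here can be found in \cite{Be}, \cite{Hr}, \cite[Chapter 3]{Ye1} and \cite[Section 1]{Ye2}.

A {\em chain} of length $q$ is a sequence $\xi=(x_0,\ldots,x_q)$ of distinct points, each a specialization of the one before. It is {\em saturated} if all these specializations are immediate. Let $T$ be a set of chains of length $q$, and let $\hat{x}T$ be the set of $(x_1,\ldots,x_q)$ with $(x,x_1,\ldots,x_q)\in T$. The adeles on $T$ form an exact functor $\bA(T,-)$ on quasi-coherent sheaves which commutes with direct limits. For coherent $\cF$ it is given by
\begin{equation}\label{eqdef}
\bA(T,\cF)=\begin{cases}
\prod_{(x)\in T}\varprojlim_n \cF_x/\m_x^n\cF_x & (q=0),\\[2pt]
\prod_{x\in X}\varprojlim_n \bA(\hat{x}T,\cF_x/\m_x^n\cF_x) & (q>0),
\end{cases}
\end{equation}
where in the second line $\cF_x/\m_x^n\cF_x$ is viewed as a skyscraper. An adele $s\in\bA(T,\cM)$ is determined by its components $s_\xi\in\cM_\xi:=\bA(\{\xi\},\cM)$. A finite partition of $T$ splits $\bA(T,\cM)$ into a direct sum.

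Taking for $T$ all chains of length $q$ in a variable open set gives a flasque sheaf $\A^q(\cM)\cong\cM\otimes_{\cO_X}\A^q_X$, where $\A^q_X:=\A^q(\cO_X)$. The coboundary is $\partial=\sum(-1)^i\partial^i$, where $\partial^i$ corresponds to omitting $x_i$. In terms of (\ref{eqdef}), $\partial^0$ is induced by the maps $\cF\to\cF_x/\m_x^n\cF_x$. The product
\[ (s\cdot b)_{(x_0,\ldots,x_{q+r})}=s_{(x_0,\ldots,x_q)}\,b_{(x_q,\ldots,x_{q+r})} \]
makes $\A^{\bdot}_X$ a DG algebra with $\cO_X$ in its center, and $\A^{\bdot}(\cM)$ a right DG module over it. Multiplying an adele by $e_Y$ on the left keeps the chains that begin in $Y$, and multiplying on the right keeps those that end in $Y$.

We augment the adelic complex by $\A^{-1}(\cM):=\cM$, with $\partial(\phi):=\phi\otimes1$. For a skyscraper $\cV$ at $x$ define a projection $\pi$ of the augmented complex by $\pi(\phi\otimes a):=\phi\otimes e_xa$, with $\pi:=0$ in degree $-1$.

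\begin{lem}[Contraction]\label{lemh}
Let $\cV$ be a skyscraper at $x$. There is a unique operator $h$ of degree $-1$ on the augmented complex $\A^{\bdot}(\cV)$ with
\begin{equation}\label{eqh}
\pi h=0,\qquad \pi\partial h=\pi .
\end{equation}
It is $\cO_X$-linear and natural in $\cV$, and $\partial h+h\partial=1$. For local sections $s\in\A^q(\cV)$ and $b\in\A^r_X$,
\begin{equation}\label{eqhb}
h(s\cdot b)=\begin{cases} h(s)\cdot b & (q\ge1),\\ h(h(s)\otimes b) & (q=0).\end{cases}
\end{equation}
\end{lem}

\begin{proof}
We work with sections over an open set $U$. If $x\notin U$ they all vanish, so assume $x\in U$. Only chains inside $\cl{x}$ contribute. Hence $\Img\pi$ consists of the adeles on chains beginning with $x$, and in degrees $\ge0$ the kernel $\Ker\pi$ consists of those on chains in $\cl{x}\setminus\{x\}$. A chain in $\cl{x}$ that contains $x$ must begin with it. Therefore $\Img\pi$ is a subcomplex, and
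\[ u:=\pi\partial:(\Ker\pi)^{q-1}\to(\Img\pi)^q \]
is the face map $\partial^0$.

We claim that $u$ is bijective. For $q=0$ it is the map $\cV_x\to\cV_{(x)}$, which is bijective because $\cV_x$ is torsion. For $q\ge1$ it is the map $\bA(\hat{x}T,\cV)\to\bA(T,\cV)$, where $T$ is the set of chains of length $q$ in $U$ that begin with $x$. If $\cF\subset\cV$ is coherent then a power of $\m_x$ kills $\cF_x$, so $\bA(T,\cF)=\bA(\hat{x}T,\cF_x)$. Under this identification $\partial^0$ is induced by the inclusion of $\cF$ in the skyscraper $\cF_x$. Both $\cF$ and $\cF_x$ have direct limit $\cV$, which proves the claim.

So $h:=u^{-1}\pi$ is the unique solution of (\ref{eqh}). On $\Ker\pi\oplus\Img\pi$ we can write $\partial(s,t)=(\partial's,\,us+\partial t)$, and $\partial^2=0$ gives $u\partial'=-\partial u$. Hence
\[ (\partial h+h\partial)(s,t)=(\partial'u^{-1}t,\,t)+(s+u^{-1}\partial t,\,0)=(s,t). \]

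The operator $\pi$ commutes with right multiplication by $b$. If $q\ge1$ then $h(s)\cdot b\in\Ker\pi$, and
\[ \pi\partial(h(s)\cdot b)=\pi\partial h(s)\cdot b\pm\pi h(s)\cdot\partial b=\pi(s\cdot b). \]
This is the first case of (\ref{eqhb}). If $q=0$ then $\pi(s\cdot b)=\pi(\partial h(s)\cdot b)=\pi(h(s)\otimes b)$, which gives the second case.
\end{proof}

Now let $(\cL,\delta)$ be a decomposed complex. Since $\A^q(\cL^i)=\bigoplus_x\A^q(\cL^i(x))$, we can define $\pi$ and $h$ on $\A^{\bdot}(\cL^i)$ summand by summand, and the identities of the lemma persist. Put $\bd:=(-1)^{i+1}\delta$ on $\cL^i$. The induced map $\bd:\A^q(\cL^i)\to\A^q(\cL^{i+1})$ has square zero, and commutes with $\partial$ and with right multiplication by adeles. For $q\ge0$ define
\begin{equation}\label{eqrho}
\rho_q:=h\,(\bd h)^q:\A^q(\cL^i)\to\cL^{i+q},\qquad \phi\cdot a:=\rho_q(\phi\otimes a).
\end{equation}

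\begin{proof}[Proof of Theorem \textup{\ref{thmA}}]
(1) We show that (\ref{eqrho}) is an action. If $\phi\in\cL^i(x)$ and $a\in\A^0_X$, then $\phi\cdot a=a_{(x)}\phi$ for the natural $\widehat{\cO}_{X,x}$-module structure of a torsion module. So $\cO_X$ acts in the given way, and $e_x$ acts as the projection.

Let $a\in\A^q_X$ and $b\in\A^r_X$, and set $t:=(\bd h)^q(\phi\otimes a)\in\A^0(\cL^{i+q})$. Then $h(t)=\phi\cdot a$. The first case of (\ref{eqhb}) gives $(\bd h)^q(\phi\otimes ab)=t\cdot b$. Since $\rho_r$ begins by applying $h$, the second case gives
\[ \phi\cdot(ab)=\rho_r(t\cdot b)=\rho_r(h(t)\otimes b)=(\phi\cdot a)\cdot b . \]

By the definition of $\bd$, the Leibniz rule $\delta(\phi\cdot a)=\delta(\phi)\cdot a+(-1)^i\phi\cdot\partial a$ is equivalent to the identity
\begin{equation}\label{eqleib}
\rho_{q+1}\partial=\rho_q\bd+(-1)^{q+1}\bd\rho_q\qquad\text{on }\A^q(\cL^i).
\end{equation}
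We have
\[ \rho_{q+1}\partial=\rho_q\bd h\partial=\rho_q\bd(1-\partial h)=\rho_q\bd-\rho_q\partial\bd h . \]
If $q=0$ then $\rho_0\partial=1$ on $\A^{-1}$, so $\rho_0\partial\bd h=\bd\rho_0$. If $q\ge1$ then induction and $\bd^2=0$ give
\[ \rho_q\partial\bd h=\bigl(\rho_{q-1}\bd+(-1)^q\bd\rho_{q-1}\bigr)\bd h=(-1)^q\bd\rho_q . \]
This proves (\ref{eqleib}).

For uniqueness, let $\rho'_q:\A^q(\cL^i)\to\cL^{i+q}$ describe another action with the same projections. If $\phi\in\cL(x)$ then $\phi\cdot a=\phi\cdot e_xa$, so $\rho'_q=\rho'_q\pi$. By (\ref{eqh}) we get $\rho'_qh=0$ and $\rho'_q=\rho'_q\partial h$. As $\rho'_0\partial=1$, this gives $\rho'_0=h$. The Leibniz rule (\ref{eqleib}) for $\rho'$ gives
\[ \rho'_{q+1}=\rho'_{q+1}\partial h=\rho'_q\bd h\pm\bd\rho'_qh=\rho'_q\bd h . \]
Hence $\rho'=\rho$.

\smallskip\noindent
(2) The actions in (1) are discrete, because open subsets of $X$ are quasi-compact. Conversely, a discrete action gives $\cL^i=\bigoplus_x\cL^ie_x$, and we need only show that $\cL^ie_x$ is a skyscraper at $x$. It is quasi-coherent, being a direct summand of $\cL^i$, and it vanishes off $\cl{x}$ because $e_x$ does. So its sections over an affine neighborhood of $x$ are torsion for the prime ideal of $x$. They also form a module over $e_x\Gamma(X,\A^0_X)=\widehat{\cO}_{X,x}$, and hence over $\cO_{X,x}$, as required.

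\smallskip\noindent
(3) A chain map that respects the decompositions commutes with $h$ and $\bd$, and so with $\rho_q$. Conversely an $\A^{\bdot}_X$-linear map commutes with every $e_x$.
\end{proof}

A homomorphism from a skyscraper at $x$ to a skyscraper at $y$ vanishes unless $y\in\cl{x}$. This applies to the components $\delta_{x,y}:\cL(x)\to\cL(y)$ of $\delta$. Thus $\cL e_Z$ is a subcomplex whenever $Z$ is stable under specialization, and each $\cL(x)$ is a complex with coboundary $\delta_{x,x}$.

\begin{exa}
For a chain $(x,y)$, the adele $e_x\partial(e_y)e_y$ has component $1$ on this chain and $0$ elsewhere. By the Leibniz rule it acts as $\bd_{x,y}$. Hence, if $a\in\cO_{X,(x_0,\ldots,x_q)}$ is the product of the images of elements $b_j\in\widehat{\cO}_{X,x_j}$, then
\[ \phi\cdot a=b_q\,\bd_{x_{q-1},x_q}\bigl(\cdots b_1\,\bd_{x_0,x_1}(b_0\,\phi)\cdots\bigr)
\qquad\text{for }\phi\in\cL(x_0). \]
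\end{exa}

When $X=\Spec C$ we identify quasi-coherent sheaves with $C$-modules, and use roman letters for global sections. The prime ideal of a point $x$ is $\p_x$, and its residue field is $k(x)$. ``Complete'' always includes ``separated''. The following standard lemma will be used often.

\begin{lem}\label{lemorth}
Let $\p\subset C$ be an ideal and let $V,W$ be $C$-modules. Then $\RHom_C(V,W)=0$ in each of these cases:
\begin{enumerate}
\rmitem{a} $V$ is $\p$-torsion, and $W$ is a direct sum of modules on each of which some element of $\p$ acts invertibly.
\rmitem{b} $W$ is $\p$-adically complete, and some $f\in\p$ acts invertibly on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Resolve each summand by injective $C_f$-modules, for the appropriate $f\in\p$. The direct sum is an injective resolution of $W$ over $C$ whose terms have no $\p$-torsion.

(b) The complex $\RHom_C(C_f,W)$ is represented by the endomorphism $(w_n)\mapsto(w_n-fw_{n+1})$ of $\prod_{n\ge0}W$. This has the inverse $(w_n)\mapsto(\sum_jf^jw_{n+j})$. Now use $\RHom_C(V,W)\cong\RHom_{C_f}(V,\RHom_C(C_f,W))$.
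\end{proof}

The vanishing of $\RHom_C(V,-)$ passes to products. It also holds for a bounded below complex as soon as it holds for all its terms, or for all its cohomology modules.

\begin{proof}[Proof of Corollary \textup{\ref{corA}}]
There are no nonzero homomorphisms between skyscrapers at distinct points of the same dimension. So the decomposition of a Cousin complex is unique, and all $\cO_X$-linear maps of degree $0$ respect it. The first assertion now follows from Theorem \ref{thmA}.

Suppose $\cL$ has coherent cohomology, and consider any action on it. We may assume $X=\Spec C$. Every $e_Y$ preserves every $L(x)$, and it suffices to prove that $e_x$ is the identity on $L(x)$. If this fails, choose $x$ with $\cl{x}$ minimal such that
\[ V:=L(x)\cdot(1-e_x)\ne0 . \]
By (\ref{eqdef}) and exactness, $e_{X\setminus\cl{x}}\in\p_x^n\,\Gamma(X,\A^0_X)$ for all $n$, so this idempotent kills $L(x)$. Therefore $e_S$ is the identity on $V$, where $S:=\cl{x}\setminus\{x\}$. In particular $S$ is not empty, and it contains an immediate specialization $y$ of $x$.

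The section $e_y$ vanishes near $x$, so $L(x)\cdot e_y=0$. For $\phi\in V$, apply the Leibniz rule to $\phi\cdot e_y=0$ and multiply by $e_y$. We get
\[ \delta(\phi)\cdot e_y=\pm\,\phi\cdot e_S\,\partial(e_y)\,e_y=0, \]
since there is no chain $(z,y)$ with $z\in S$. Now $\delta(\phi)\in\bigoplus_{z\in S}L(z)$, and by the minimality of $x$ the idempotent $e_y$ acts on this sum as the projection. Hence $V\subset\Ker\delta_{x,y}$.

Let $R:=\cO_{X,y}$. The stalk $L_y$ has the subcomplex $L(x)\to L(y)$, and its other summands are skyscrapers at points outside $\cl{x}$. Lemma \ref{lemorth}(a) gives
\[ \Ext_R^{-d(x)}(R/\p_xR,\,L_y)\cong\Hom_R(R/\p_xR,\,\Ker\delta_{x,y}). \]
The left side is a finitely generated $R$-module. The right side contains the socle of $V$, and hence a copy of $k(x)$, which is not finitely generated over $R$. This is a contradiction.
\end{proof}

\begin{exa}
Coherence is needed in the last assertion. Let $X:=\Spec\mathbb{Z}$. The $\mathbb{Q}$-vector space $\prod_p\mathbb{F}_p\big/\bigoplus_p\mathbb{F}_p$, placed at the generic point, is a Cousin complex with one term. Let $\Gamma(U,\A^0_X)=\mathbb{Q}\times\prod_{p\in U}\mathbb{Z}_p$ act through the second factor, and let $\A^1_X$ act as zero. In this action every $e_x$ acts as zero.
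\end{exa}

\section{Homomorphisms of Cousin Complexes}

From here on $X$ has a dimension function $d$, and $X_m:=\{x\mid d(x)=m\}$. The function $d$ is bounded above, so Cousin complexes are bounded below. A chain $(x_0,\ldots,x_q)$ is saturated exactly when $d(x_0)-d(x_q)=q$. Cousin complexes carry their discrete action, and their summands $\cL(x)$ are regarded as ungraded.

For a decomposed complex $\cL$, an adele $a\in\A^q_X$ and $\phi\in\cL^i$, write $\lambda(a)(\phi):=(-1)^{iq}\phi\cdot a$. The Leibniz rule says that $\lambda:\A^{\bdot}_X\to\sHom^{\bdot}_{\cO_X}(\cL,\cL)$ is a chain map.

\begin{lem}\label{lemJ}
$\cJ^{\bdot}$ is a two-sided DG ideal that annihilates every Cousin complex. For each open set $U$,
\[ \Gamma(U,\cJ^{\bdot})=\Gamma(U,\cN^{\bdot})+\partial\,\Gamma(U,\cN^{\bdot}). \]
\end{lem}

\begin{proof}
A chain with a nonsaturated segment is nonsaturated. So $\cN^{\bdot}$ is an ideal and $\cJ^{\bdot}$ is a DG ideal. If $\phi\in\cL(x)$ and $a\in\A^q_X$, then for reasons of degree $\phi\cdot a=\phi\cdot e_xa\,e_Y$ with $Y=X_{d(x)-q}$. The adele $e_xa\,e_Y$ involves only saturated chains. Hence $\cN^{\bdot}$ acts as zero, and by the Leibniz rule so does $\partial\,\cN^{\bdot}$.

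Let $J(U)$ be the right side of the displayed formula. We must check that this presheaf is a sheaf. A chain lies in $U$ if and only if its last point does. So, as graded groups, $\Gamma(U,\A^{\bdot}_X)=\Gamma(X,\A^{\bdot}_X)e_U$, and $J(U)=J(X)e_U\subset J(X)$. Compatible sections $s_i\in J(U_i)$ on a finite cover of $U$ glue to $\sum_is_i\,e_{U_i\setminus(U_1\cup\cdots\cup U_{i-1})}$, which lies in $J(U)$.
\end{proof}

Theorem \ref{thmB} is local, so we now take $X=\Spec C$. Write $A:=\Gamma(X,\A^{\bdot}_X)$ and $J:=\Gamma(X,\cJ^{\bdot})$. Tensor products are over $C$. Since $\bA(T,-)$ is exact and commutes with direct limits, it is the tensor product with the flat module $\bA(T,\cO_X)$.

Fix $m\in\mathbb{Z}$ and a subset $Y\subset X_m$. The sets $Z':=\{z\mid d(z)<m\}$ and $Z:=Z'\cup Y$ are stable under specialization, so $Ae_{Z'}\subset Ae_Z$ are subcomplexes of $A$. Define
\[ P:=Ae_Z/Ae_{Z'} . \]
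This is a bounded complex of flat modules, consisting of the adeles on chains that end in $Y$. If $S\subset X$ is stable under generization, then $e_SP$ is a subcomplex. So the adeles on chains from a point $x$ to $Y$ form a subquotient complex
\[ P_x:=e_xP . \]
It vanishes in degrees above $q:=d(x)-m$, and we put
\[ B_{x,Y}:=\mathrm{H}^qP_x=\Coker(P_x^{q-1}\to P_x^q). \]
For a finitely generated module $F$ and any $S\subset X$, formula (\ref{eqdef}) gives
\begin{equation}\label{eqprod}
F\otimes e_SP^j=\prod_{z\in S}F\otimes P^j_z,\qquad
F\otimes P_z^j=\varprojlim_n\,(F/\p_z^nF)\otimes P^j_z .
\end{equation}
Thus $F\otimes P^j_z$ is a $\p_z$-adically complete $\cO_{X,z}$-module.

Let $a\in\cN^{q-1}$ and let $\xi$ be a saturated chain of length $q$. The first and last faces of $\xi$ are saturated, so $(\partial a)_\xi$ involves only the faces with the same endpoints as $\xi$. Moreover every chain of length $q-1$ with these endpoints is nonsaturated. Hence
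\begin{equation}\label{eqB}
A^q/J^q=\prod_{x\in X}B_{x,\,X_{d(x)-q}} .
\end{equation}

If $D$ is a decomposed complex, we regard $De_Y=De_Z/De_{Z'}$ as a complex.

\begin{lem}\label{lemP}
For every decomposed complex $D$, the action induces a quasi-isomorphism $D\otimes P\to De_Y$.
\end{lem}

\begin{proof}
Filter $D$ by the subcomplexes $\bigoplus_{d(x)\le n}D(x)$ for $n\ge m-1$. The filtration is finite, and both sides vanish on its first step. By Theorem \ref{thmA}(3) we may pass to the quotients and then to direct summands, and assume that $D=D(x)$ with $d(x)\ge m$.

If $d(x)=m$, the only chain in $\cl{x}$ that can end in $Y$ is $(x)$. The map is then the identity of $D$ if $x\in Y$, and both sides are zero otherwise.

Suppose $d(x)>m$, so that $De_Y=0$. Since $P$ is bounded, it is enough to show that $V\otimes P$ is acyclic for each skyscraper $V$ at $x$. Take $s\in V\otimes A^j$. If $j\ge1$ then $h(se_Z)=h(s)e_Z$ by (\ref{eqhb}). If $j=0$ then $h(se_Z)=0$, because $x\notin Z$. So $h$ contracts $V\otimes Ae_Z$. It contracts $V\otimes Ae_{Z'}$ for the same reason, and therefore the quotient is acyclic.
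\end{proof}

The next lemma is part of Suominen's equivalence between Cousin complexes and Cohen--Macaulay complexes \cite{Su}. We include a proof in our setting.

\begin{lem}\label{lemSu}
If $L$ and $M$ are Cousin complexes, the chain maps $L\to M$ are in bijection with $\Hom_{\mathsf{D}(C)}(L,M)$.
\end{lem}

\begin{proof}
Take a minimal injective resolution $M\to I$, and decompose $I$. Localizing at $y$ and taking $\m_y$-torsion shows that $I(y)$ is a minimal injective resolution of $M(y)$, starting in degree $-d(y)$. So a map $L\to I$ of degree $k$ can have a nonzero component $L(x)\to I(y)$ only if $y\in\cl{x}$ and $k\ge d(x)-d(y)$. There are therefore no nonzero homotopies, and maps of degree $0$ respect the decompositions. In particular $M\to I$ is injective, and it identifies $M(x)$ with the cocycles of degree $-d(x)$ in $I(x)$. Any chain map $L\to I$ sends $L(x)$ into these cocycles, and so factors uniquely through $M$.
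\end{proof}

We shall also use the tensor evaluation isomorphism
\begin{equation}\label{eqev}
\RHom_C(L,M)\otimes Q\xrightarrow{\ \simeq\ }\RHom_C(L,M\otimes Q).
\end{equation}
It holds over any noetherian ring when $L$ has bounded finitely generated cohomology, $M$ is bounded below, and $Q$ is a bounded complex of flat modules. To see this, replace $L$ by a bounded above complex of finite free modules.

In the next two lemmas we take $Y=X_m$, and fix a point $x$ with $q=d(x)-m\ge0$. We abbreviate $\p:=\p_x$, $R:=\cO_{X,x}$ and $B:=B_{x,Y}$. The complex $M$ is a Cousin complex with finitely generated cohomology modules.

\begin{lem}\label{lemkey}
The action $M(x)\otimes P^q_x\to M^{-m}$ defines a chain map $M(x)\otimes P_x\to M^{-m}[-q]$. For every skyscraper $V$ at $x$ it induces an isomorphism
\[ \RHom_C(V,M(x)\otimes P_x)\cong\RHom_C(V,M^{-m})[-q] . \]
\end{lem}

\begin{proof}
Let $G$ be the set of generizations of $x$, including $x$. Consider the subcomplexes $P':=e_GP\subset P$ and $M':=Me_{\cl{x}}\subset M$. A chain contributes to $M(z)\otimes P'$ only if it begins in $\cl{z}\cap G$. For $z\in\cl{x}$ this set is empty unless $z=x$, and then it is $\{x\}$. So we have chain maps
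\[ M(x)[d(x)]\otimes P_x=M'\otimes P'\hookrightarrow M\otimes P'\hookrightarrow M\otimes P\to M^{-m}[m], \]
whose composition is the action. The last one is a quasi-isomorphism by Lemma \ref{lemP}. It remains to show that $\RHom_C(V,-)$ kills the cokernels of the two inclusions.

The first cokernel is $(M/M')\otimes P'$. Its terms are direct sums of $\cO_{X,z}$-modules with $z\notin\cl{x}$, so Lemma \ref{lemorth}(a) applies.

The second cokernel has a finite filtration whose quotients are shifts of the complexes $M\otimes e_{X\setminus G}P^j$. By flatness and (\ref{eqprod}), their cohomology modules are
\[ \prod_{z\notin G}\mathrm{H}^i(M)\otimes P^j_z . \]
The factor at $z$ is $\p_z$-adically complete, and $\p_z\not\subset\p$. So Lemma \ref{lemorth}(b) applies.
\end{proof}

\begin{lem}\label{lemflat}
Suppose $M(x)\ne0$. Then for every $C$-module $F$ the complex $F\otimes P_x$ has cohomology only in degree $q$, and $B$ is flat. If $F$ is finitely generated, $F\otimes B$ is $\p$-adically complete.
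\end{lem}

\begin{proof}
Apply Lemma \ref{lemkey} to $V=k(x)$, and use (\ref{eqev}) over $R$. This gives
\[ \RHom_R(k(x),M(x))\otimes P_x\cong\RHom_C(k(x),M^{-m})[-q] . \]
The right side has no cohomology below degree $q$. The object $\RHom_R(k(x),M(x))$ is represented by a complex of $k(x)$-vector spaces with nonzero $\mathrm{H}^0$, so it has $k(x)$ as a direct summand. Hence $k(x)\otimes P_x$ has cohomology only in degree $q$. By induction on length, the same is true of $F\otimes P_x$ whenever $F_\p$ has finite length.

Now let $F$ be finitely generated. By (\ref{eqprod}), $F\otimes P_x$ is the inverse limit of the complexes $(F/\p^nF)\otimes P_x$, with surjective transition maps. The Milnor exact sequence gives $\mathrm{H}^j(F\otimes P_x)=0$ for $j<q$, and
\[ F\otimes B=\mathrm{H}^q(F\otimes P_x)=\varprojlim_n\,(F/\p^nF)\otimes B . \]
The vanishing extends to all $F$ by direct limits. Finally $P_x[q]$ is a flat resolution of $B$, so $\operatorname{Tor}^C_i(F,B)=\mathrm{H}^{q-i}(F\otimes P_x)=0$ for $i>0$.
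\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thmB}}]
The map sends $f\otimes a$ to $\lambda(a)\circ f$, so by Lemma \ref{lemJ} it is a well defined chain map. Let $X=\Spec C$, and let $H$ be the module of chain maps $L\to M$. By Lemma \ref{lemSu}, $H=\Hom_{\mathsf{D}(C)}(L,M)$. Hence $H$ is finitely generated and its formation commutes with localization, so $\cZ(\cL,\cM)$ is coherent. It suffices to prove that
\[ H\otimes A^q/J^q\to\Hom^q_C(L,M)=\prod_x\Hom_C(L(x),M^{q-d(x)}) \]
is bijective. For $q<0$ both sides vanish. For $q\ge0$ we use (\ref{eqB}) and the fact that $H\otimes-$ commutes with products. Up to sign, our map is the product over $x$ of the maps
\begin{equation}\label{eqab}
H\otimes B\xrightarrow{\ \alpha\ }\Hom_C(L(x),M(x)\otimes B)\xrightarrow{\ \beta\ }\Hom_C(L(x),M^{-m}).
\end{equation}
Here $m=d(x)-q$ and $B=B_{x,X_m}$. The map $\alpha$ is given by $\alpha(f\otimes b)(\phi)=f(\phi)\otimes b$, and $\beta$ is induced by the action.

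First suppose $M(x)=0$. The last term of (\ref{eqab}) vanishes by Lemma \ref{lemkey}. The bounded complex $M_\p$ consists of skyscrapers at proper generizations of $x$, so $k(x)\otimes^{\mathrm{L}}M_\p=0$. By Nakayama's lemma $M_\p$ is acyclic. Then $H_\p=0$, and the first term vanishes too.

Now suppose $M(x)\ne0$. By Lemma \ref{lemflat} the map $M(x)\otimes P_x\to(M(x)\otimes B)[-q]$ is a quasi-isomorphism. So Lemma \ref{lemkey}, with $V=L(x)$, shows that $\beta$ is bijective.

Since $B$ is a flat $R$-module, (\ref{eqev}) gives
\[ H\otimes B\cong\Hom_{\mathsf{D}(R)}(L_\p,M_\p\otimes B). \]
Let $L'':=L(x)[d(x)]$ and $M'':=M(x)[d(x)]$. These are subcomplexes of $L_\p$ and $M_\p$, and the quotients are bounded complexes of skyscrapers at proper generizations of $x$. The cohomology modules $\mathrm{H}^i(M)\otimes B$ of $M_\p\otimes B$ are $\p$-adically complete by Lemma \ref{lemflat}. So parts (b) and (a) of Lemma \ref{lemorth} give, respectively,
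\[ \RHom_R(L_\p/L'',\,M_\p\otimes B)=0,\qquad \RHom_R(L'',\,(M_\p/M'')\otimes B)=0 . \]
We obtain isomorphisms
\[ H\otimes B\cong\Hom_{\mathsf{D}(R)}(L'',M_\p\otimes B)\cong\Hom_{\mathsf{D}(R)}(L'',M''\otimes B). \]
The last group is $\Hom_C(L(x),M(x)\otimes B)$, and the composite isomorphism is $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{corB}}]
Take $\cM=\cL$ in the preceding proof, and let $I:=\Ker(C\to H)$. Each map $(C/I)\otimes B\to H\otimes B$ is injective. Indeed, if $L(x)\ne0$ then $B$ is flat, and otherwise $(C/I)_\p\subset H_\p=0$. Taking the product over $x$ gives the assertion about the kernel.

Let $\cF$ be the cokernel of $\cO_X\to\cZ(\cL,\cL)$. By the theorem the cokernel of $\lambda$ is $\cF\otimes_{\cO_X}(\A^{\bdot}_X/\cJ^{\bdot})$. In degree $0$ this is $\A^0(\cF)$, which contains $\cF$. So $\lambda$ is surjective exactly when $\cF=0$.

In both of the special cases $\cO_X\to\mathrm{R}\sHom_{\cO_X}(\cL,\cL)$ is an isomorphism, and hence $\cZ(\cL,\cL)=\cO_X$ by Lemma \ref{lemSu}.
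\end{proof}

\begin{exa}
Let $X$ be an integral surface over a field. Write $\bA_{01},\bA_{02},\bA_{12},\bA_{012}$ for the global adeles on the chains whose points have the indicated codimensions. The only nonsaturated chains are those of type $02$. The sheaves $\cJ^q$ are flasque, so
\[ \Hom^1_{\cO_X}(\cK^{\bdot}_X,\cK^{\bdot}_X)\cong\bA_{01}\oplus\bA_{12},\qquad
\Hom_{\cO_X}(\cK^{-2}_X,\cK^0_X)\cong\bA_{012}/\partial\bA_{02}. \]
\end{exa}

\begin{exa}
Neither coherence assumption in Theorem \ref{thmB} can be dropped. Let $C$ be a discrete valuation ring with fraction field $K$. There are no nonzero chain maps from $(K\to0)$ to $(K\to K/C)$, and none from $(K\to K/C)$ to $(0\to K/C)$. Yet both Hom complexes are nonzero.
\end{exa}

\section{The Annihilator of All Cousin Complexes}

To prove Theorem \ref{thmC} we need enough Cousin complexes to detect adeles. We shall find them inside the residual complexes of the complete local rings of $X$. These residual complexes are usually not Cousin complexes on $X$, so we shall need Theorem \ref{thmA} for general decomposed complexes.

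\begin{lem}\label{lemW}
Let $W$ be a bounded acyclic complex over a noetherian ring $C$. Suppose that $W^j=\prod_{z\in\Spec C}W^j_z$, where $W^j_z$ is a $\p_z$-adically complete $C_{\p_z}$-module. Suppose also that $\prod_{z\in S}W_z$ is a subcomplex whenever $S$ is stable under generization. Then each subquotient complex $W_x$ is acyclic.
\end{lem}

\begin{proof}
For $z\ne x$ we have $\RHom_C(k(x),W^j_z)=0$. This is Lemma \ref{lemorth}(a) if $\p_x\not\subset\p_z$, and Lemma \ref{lemorth}(b) if $\p_z\not\subset\p_x$. Let $G$ be the set of generizations of $x$. Using the subcomplexes attached to $G$ and $G\setminus\{x\}$, we get
\[ \RHom_C(k(x),W_x)\cong\RHom_C(k(x),W)=0 . \]

Choose generators $f_1,\ldots,f_r$ of $\p_x$. Let $K_i$ be the Koszul complex on $f_1,\ldots,f_i$ over $C_{\p_x}$, and put $W_{(i)}:=\Hom^{\bdot}(K_i,W_x)$. The cohomology of $K_r$ has finite length, so $W_{(r)}$ is acyclic. If $W_{(i)}$ is acyclic, then $f_i$ acts invertibly on the cohomology of $W_{(i-1)}$, which is a bounded complex of $\p_x$-adically complete modules. By Lemma \ref{lemorth}(b), $\RHom_C(W_{(i-1)},W_{(i-1)})=0$, so $W_{(i-1)}$ is acyclic. Descending induction ends with $W_{(0)}=W_x$.
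\end{proof}

\begin{lem}\label{lemdetect}
Let $X=\Spec C$ and $y\in X$, and put $R:=\widehat{\cO}_{X,y}$. There is a complex $L$ of $R$-modules which is a Cousin complex on $X$, such that for every generization $x$ of $y$ the action induces a bijection
\[ B_{x,\{y\}}\xrightarrow{\ \simeq\ }\Hom_R(L(x),L(y)). \]
\end{lem}

\begin{proof}
Let $m:=d(y)$, and define $P$ using $Y=\{y\}$. The complete local ring $R$ has a residual complex $D$ (\cite[Chapters V and VI]{RD}). We normalize it so that $D^{-i}$ is the direct sum of the injective hulls of the $R/\mathfrak{P}$, for the primes $\mathfrak{P}$ with $\dim R/\mathfrak{P}=i-m$.

Collecting the primes that lie over each $z\in X$ gives a decomposition of $D$ as a complex of $C$-modules. By Theorem \ref{thmA} the algebra $A$ acts on $D$, and the action is $R$-linear. The complex $D(z)$ is zero unless $z$ is a generization of $y$. Also $D(y)=E[m]$, where $E:=D^{-m}$ is the injective hull of $k(y)$. So the action gives a chain map
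\[ \lambda:P\to Q:=\Hom^{\bdot}_R(D,E[m]). \]

We claim that $\lambda$ is a quasi-isomorphism. In the derived category it is the composition
\[ P\to R\otimes P\to\RHom_R(D,D)\otimes P\to\RHom_R(D,D\otimes P)\to Q . \]
The second arrow is invertible because $D$ is dualizing, the third by (\ref{eqev}) over $R$, and the fourth by Lemma \ref{lemP}. For the first arrow, let $I$ be an injective resolution of the cone of $C\to R$. By Lemma \ref{lemP}, $I\otimes P$ is quasi-isomorphic to $I(y)$, which computes the local cohomology of the cone at $y$. This vanishes, because completion does not change local cohomology. The claim follows.

We have $Q=\prod_zQ_z$ with $Q_z:=\Hom^{\bdot}_R(D(z),E[m])$, and $\lambda$ is the product of maps $P_z\to Q_z$. If $V$ is a term of $D(z)$, then the injectivity of $E$ gives
\[ \Hom_R(V,E)=\varprojlim_n\Hom_R\bigl(\Hom_C(C/\p_z^n,V),E\bigr)
=\varprojlim_n\,(C/\p_z^n)\otimes\Hom_R(V,E). \]
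So the terms of $Q_z$ are $\p_z$-adically complete $\cO_{X,z}$-modules. If $S$ is stable under generization, then $\prod_{z\in S}Q_z$ consists of the maps that vanish on the subcomplex $De_{X\setminus S}$, so it is a subcomplex. Thus Lemma \ref{lemW} applies to the cone of $\lambda$, and each $P_x\to Q_x$ is a quasi-isomorphism. In degree $d(x)-m$ this says that
\begin{equation}\label{eqdual}
B_{x,\{y\}}\cong\Hom_R\bigl(\mathrm{H}^{-d(x)}D(x),\,E\bigr).
\end{equation}

A prime $\mathfrak{P}$ over $z$ satisfies $\dim R/\mathfrak{P}\le\dim R/\p_zR=d(z)-m$. Hence $D^{-i}(z)=0$ for $i>d(z)$, and we can define
\[ L(z):=\mathrm{H}^{-d(z)}D(z)=\Ker\bigl(\delta_{z,z}:D^{-d(z)}(z)\to D^{1-d(z)}(z)\bigr). \]
Let us check that $L:=\bigoplus_zL(z)$ is a subcomplex of $D$. Take $\phi\in L(z)$ and write $\delta(\phi)=\sum_w\psi_w$ with $\psi_w\in D^{1-d(z)}(w)$. If $\psi_w\ne0$, then $w$ is a proper specialization of $z$ with $d(w)\ge d(z)-1$, so $d(w)=d(z)-1$. None of these points specializes to another. Therefore the $w$-component of $\delta^2(\phi)=0$ reads $\delta_{w,w}(\psi_w)=0$, which means $\psi_w\in L(w)$.

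So $L$ is a Cousin complex, and $L(y)=E$. The inclusion $L\subset D$ is $A$-linear by Theorem \ref{thmA}(3). Hence (\ref{eqdual}) is, up to sign, the map induced by the action on $L$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thmC}}]
Since the actions are discrete, $a$ annihilates a Cousin complex if and only if all the $e_xa\,e_y$ do. So the condition is sufficient by Lemma \ref{lemJ}.

For the converse we may assume that $a=e_xa\,e_y$ and $y\in\cl{x}$. If $d(x)-d(y)\ne q$ then $a\in\cN^q$. Otherwise choose an affine neighborhood $U$ of $y$. It contains every chain that ends in $y$, so $a\in P^q_x$, where $P$ is formed on $U$ with $Y=\{y\}$. Let $L$ be the complex of Lemma \ref{lemdetect}. Its direct image under $U\subset X$ is a Cousin complex on $X$, so $a$ annihilates $L$. Therefore the class of $a$ in $B_{x,\{y\}}$ is zero. This means that $a=e_x\partial(b)e_y$ for some $b\in P_x^{q-1}$. As $b\in\cN^{q-1}$, we conclude that $a\in\cJ^q$.
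\end{proof}

\begin{exa}\label{exaH}
Here is an adele that annihilates all Cousin complexes and does not lie in $\cJ^{\bdot}$. Let $k$ be a field. Consider the ring $k[u_i^2,u_i^3,v_i,u_iv_i\mid i\ge1]$, and let $C$ be its localization at the complement of the union of the primes $(u_i^2,u_i^3,v_i,u_iv_i)$. By Hochster's construction \cite{Ho}, $C$ is a two-dimensional noetherian domain, these primes give all the closed points $y_i$ of $X:=\Spec C$, and a nonzero element of $C$ vanishes at only finitely many $y_i$. The function $d(x):=2-\dim\cO_{X,x}$ is a dimension function.

Let $\eta$ be the generic point and $K$ the fraction field. The completion $R_i:=\widehat{\cO}_{X,y_i}$ is the ring of power series in $u_i,v_i$ in which the monomial $u_i$ does not occur, with coefficients in $k(u_j,v_j\mid j\ne i)$. So $R_i$ is a domain and $u_i\notin R_i$. On the other hand $\m_{y_i}u_i\subset\cO_{X,y_i}$, so $u_i\in\cO_{X,z}$ for every proper generization $z$ of $y_i$.

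For each chain $(z,y_i)$ with $d(z)=1$ put $b_{(z,y_i)}:=u_i$, and let all other components of $b$ be zero. Each $z$ begins only finitely many of these chains, so $b\in A^1$ by (\ref{eqdef}). Let $a:=\partial(b)$. Its components are $a_{(\eta,z,y_i)}=u_i$. The adele $e_\eta a\,e_{y_i}$ is the coboundary of $-u_i$ placed on the nonsaturated chain $(\eta,y_i)$. By Theorem \ref{thmC}, $a$ annihilates all Cousin complexes.

Suppose that $a\in J$. Since $\cN^2=0$, we would have $a=-\partial(c)$ with
\[ c=(c_i)\in\Gamma(X,\cN^1)=K\otimes\prod\nolimits_iR_i . \]
For a chain $(\eta,z,y_i)$, the ring $\cO_{X,(z,y_i)}$ is the completion of the noetherian domain $R_i\otimes\cO_{X,z}$ at a proper ideal, so it contains $R_i$. Tensoring with $K$ shows that $K\otimes R_i\to\cO_{X,(\eta,z,y_i)}$ is injective. Hence $c_i=u_i$ for all $i$. But then some nonzero $f\in C$ satisfies $fu_i\in R_i$ for all $i$. This is impossible, since $f$ is a unit in almost all of the $R_i$.
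\end{exa}

\end{document}
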